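\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tO}{\widetilde O}

\title{On exponential sums with the additive divisor function and with squares of Hecke series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a power saving for $\sum_{m\asymp M}d(m)d(m+f)e(F(m))$, uniformly in $f\le M^{1-\eta}$. The phase $F$ behaves like a multiple of $\log m$ or of $m^\beta$ $(2\beta\notin\mathbb N)$, and its size may be any fixed positive power of $M$. We deduce that
\[
\sum_{K<\kappa_j\le K'\le 2K}\alpha_jH_j^2(\hf)\cos\Bigl(\kappa_j\log\frac{4\mathrm eT}{\kappa_j}\Bigr)\ll T^{1/2-\delta}K^{1/2}\qquad(T^\eta\le K\le T^{1/2}).
\]
For $K\ge T^{1/2-c}$ this proves the bound $K^{3/2+\eps}$ conjectured by Ivi\'c, with a smaller exponent. The corresponding conjecture for cubes remains open.
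\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the sums
\[
S_n(K)=\sum_{K<\kappa_j\le K'}\alpha_jH_j^n(\hf)\cos\Bigl(\kappa_j\log\frac{4\mathrm eT}{\kappa_j}\Bigr)
\qquad(K<K'\le2K,\ \ T^\eta\le K\le T^{1/2}),\tag{1.1}
\]
and with the divisor sums into which they can be transformed. Here $\kappa_j^2+\frac14$ runs over the eigenvalues of an orthonormal basis of Hecke--Maass cusp forms for $PSL(2,\mathbb Z)$. The $j$-th form has Hecke series $H_j(s)$ and first Fourier coefficient $\rho_j(1)$, and $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$. The notation is that of Motohashi [12]. We write $e(x)=\mathrm e^{2\pi ix}$ and $d(m)$ for the number of divisors of $m$. The number $\eta>0$ is fixed, and $\eps>0$ is arbitrarily small. We shall use the bound (see [12, \S3.4])
\[
\sum_{|\kappa_j-K|\le1}\alpha_jH_j^2(\hf)\ll K^{1+\eps}.\tag{1.2}
\]

The trivial estimate for $n\le 3$ is $S_n(K)\ll K^{2+\eps}$. Ivi\'c [8] conjectured that
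\[
S_n(K)\ll K^{3/2+\eps}\qquad(n=1,2,3),\tag{1.3}
\]
and proved this in mean square over $T$. For individual $T$ he obtained
\[
S_2(K)\ll T^{1/2+\eps}K^{1/2}.\tag{1.4}
\]
This reaches (1.3) only at the endpoint $K=T^{1/2}$, and it is no better than the trivial bound when $K\le T^{1/3}$.

His method expresses $S_2(K)$ through the case $f=1$ of
\[
\sum_{m\asymp M}d(m)d(m+f)\,\mathrm e^{iTf/m}\qquad(M=Tf/K),\tag{1.5}
\]
and $S_3(K)$ through the cases $f\ll K$. The bound (1.4) results from estimating (1.5) by absolute values. As is explained in [8], the spectral theory of the additive divisor problem (Jutila [10], Motohashi [11]) merely turns (1.5) back into (1.1). We shall find cancellation in (1.5) by a different route.

The sum of greatest interest is $S_3(K)$, which governs the error term $E_2(T)$ in the fourth moment of $\zeta(\hf+it)$. Bounds for higher moments have recently been improved by de Faveri and Pandey [5]. For $E_2(T)$ the exponent is still $2/3$, the latest bound being $T^{2/3}\log^{10/3}T$ (Durkan, Paloj\"arvi and Trudgian [4]). Our saving falls far short of what is needed to lower this exponent. The spectral applications below are to squares only.

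\section{Statement of results}

Fix a real $\beta$ such that $2\beta$ is not a positive integer. We consider smooth real functions $F$ on $[M,2M]$ which satisfy, for some real $\lambda$,
\[
F^{(j+1)}(y)=\frac{\lambda}{M}\,\frac{d^j}{dy^j}\Bigl(\frac yM\Bigr)^{\beta-1}+O_j\bigl(|\lambda|M^{-j-1-\eta}\bigr)\qquad(j=0,1,2,\dots).\tag{2.1}
\]
Thus $\beta=-1$ in (1.5), while $\beta=0$ corresponds to $m^{it}$.

\medskip
\noindent THEOREM 1. {\it For any $\eta>0$ and $B\ge1$ there is $\delta=\delta(\eta,B)>0$ with the following property. If $F$ satisfies {\rm(2.1)} with $M^\eta\le|\lambda|\le M^B$, then uniformly for $1\le f\le M^{1-\eta}$ and $M<M'\le 2M$,}
\[
\sum_{M<m\le M'}d(m)d(m+f)e(F(m))\ll M^{1-\delta}.\tag{2.2}
\]

\medskip
The implied constant depends on $\eta,B,\beta$ and the constants in (2.1). The point is that $B$ is arbitrary, as in the estimates of Weyl and Vinogradov for sums without coefficients. By comparison, for $f=1$ and $\beta=-1$, the trivial bound on the spectral side saves nothing once $|\lambda|\ge M^{1/2}$; see (7.3). Some condition on $\beta$ is necessary, as $F(y)=y$ shows.

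\medskip
\noindent THEOREM 2. {\it There is $\delta=\delta(\eta)>0$ such that, in the range {\rm(1.1)},
\[
S_2(K)\ll T^{1/2-\delta}K^{1/2}.\tag{2.3}
\]
In particular, there is an absolute constant $c>0$ for which}
\[
S_2(K)\ll K^{3/2-c}\quad\text{if }K\ge T^{1/2-c},\qquad
S_2(K)\ll K^{2-c}\quad\text{if }K\ge T^{1/3-c}.\tag{2.4}
\]

\medskip
Hence (1.4) is improved by a power throughout. The conjecture (1.3) for $n=2$ holds for $T^{1/2-c}\le K\le T^{1/2}$, and there the exponent $3/2$ is not the true one. The constants $c$ and $\delta$ are effective but very small.

There is a companion result for intervals of unit length. Put
\[
W(x,X)=\sum_{j\ge1}\alpha_jH_j^2(\hf)X^{i\kappa_j}\mathrm e^{-(\kappa_j-x)^2}.\tag{2.5}
\]

\medskip
\noindent THEOREM 3. {\it There is an absolute constant $c>0$ such that}
\[
W(K,X)\ll K^{1/2-c}X^{1/2}\qquad(K^{1/2}\le X\le K^2).\tag{2.6}
\]

\medskip
This beats the trivial bound $K^{1+\eps}$ for $X\le K^{1+c}$. Theorem 1 also controls the growth, near the line $\sigma=1$, of the analytic continuation of $Z(s)=\sum_m d(m)d(m+1)m^{-s}$.

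\medskip
\noindent{\bf Corollary.} {\it For every $\theta>0$ there is $\sigma_0<1$ such that}
\[
Z(\sigma+it)\ll t^{\theta(1-\sigma)}\log^3t\qquad(\sigma_0\le\sigma\le1,\ t\ge2).\tag{2.7}
\]

\medskip
The sum in (2.2) runs over integral matrices of determinant $f$. Splitting off a small unimodular factor turns it into a bilinear form. Factorizations of this kind were used by Bourgain and Kontorovich [2] and, to prove Fourier decay, by Bourgain and Dyatlov [1]. We then follow the outline of Vinogradov's method (see [9, \S8.5]), replacing the phases by polynomials and taking a high power. The integral mean value theorem does not apply, since our points form a sparse set. In its place we bound the number of polynomial phases which can correlate with a well-distributed measure. We do so one scale at a time, in the manner of the list decoding of Goldreich and Levin [6].

Section 3 contains this bound and a counting lemma. Motohashi's formula is treated in Section 4. Theorem 1 is proved in Sections 5 and 6, Theorem 2 in Section 7, and the remaining assertions in Section 8.

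\section{Preparatory lemmas}

Let $\Delta_0=[0,1)^3$ and let $L\ge2$ be an integer. The \emph{cubes of generation $n$} are the $L^{3n}$ half-open cubes of side $L^{-n}$ which partition $\Delta_0$. For a real polynomial $P$ in three variables and a cube $\Delta$, put
\[
\|P\|_\Delta=\sup_\Delta P-\inf_\Delta P .
\]
Suppose that $\deg P\le N$ and that $\Delta$ is rescaled to $\Delta_0$. Then $\|P\|_\Delta$ is comparable with the largest non-constant coefficient of $P$, up to factors depending on $N$. A set of polynomials is \emph{separated on $\Delta$} if $\|P-P'\|_\Delta\ge1$ for any two of its members. We need van der Corput's inequality in the form (see [3, \S7])
\[
\frac1{\vol\Delta}\int_\Delta e(P(x))\,dx\ll_N\|P\|_\Delta^{-1/N}.\tag{3.1}
\]

\medskip
\noindent{\bf Lemma 1.} {\it For $N\in\mathbb N$ there is $C=C(N)$ with the following property. Let $n_0\in\mathbb N$, $R\ge C$, $L\ge R^3$ and $1\le\Lambda\le L^{Nn_0}$. Let $\mu$ be a complex measure on $\Delta_0$ with $|\mu|(\Delta)\le R\vol\Delta$ for all cubes $\Delta$ of generation $2N$. Then a set of real polynomials of degree at most $N$, which is separated on $\Delta_0$ and whose members satisfy
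\[
\|P\|_{\Delta_0}\le\Lambda,\qquad\Bigl|\int e(P)\,d\mu\Bigr|\ge R^{-1},
\]
has at most $R^C\Lambda^{n_0^3}$ elements.}

\medskip
It will be essential that the exponent of $\Lambda$ does not depend on $N$.

\begin{proof}
Implied constants depend on $N$ only. Let $\Delta$ be a cube of generation $n\le N$. Call $P$ \emph{large on $\Delta$} if $\deg P\le N$, $\|P\|_{\Delta_0}\le\Lambda$ and
\[
\Bigl|\int_\Delta e(P)\,d\mu\Bigr|\ge2^{-n}R^{-1}\vol\Delta .
\]
Let $J_n$ be the greatest size of a set of polynomials which are large and separated on one cube of generation $n$. We have to bound $J_0$.

After rescaling a cube of generation $N$, the coefficients of degree $l\geq1$ are $O(\Lambda L^{-Nl})$. This is $O(1)$ for $l\ge n_0$, and there are at most $n_0^3$ monomials of lower degree. Hence
\[
J_N\ll\Lambda^{n_0^3}.
\]
It is therefore enough to prove
\[
J_n\ll R^{O(1)}J_{n+1}\qquad(0\le n<N).\tag{3.2}
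\]

Take $J_n>0$ polynomials, large and separated on a cube $\Delta$ of generation $n$. Consider the $L^3$ subcubes $\Delta'$ of generation $n+1$. Those on which $P$ is not large contribute at most $2^{-n-1}R^{-1}\vol\Delta$ to $\int_\Delta e(P)\,d\mu$. Each of the others contributes at most $R\vol\Delta'$. So each $P$ is large on a proportion $\gg R^{-2}$ of the subcubes, and we may fix $\Delta'$ on which $\gg R^{-2}J_n$ of our polynomials are large. Choosing among these a maximal subset separated on $\Delta'$, we find $P_0$ such that
\[
\|P-P_0\|_{\Delta'}<1\quad\text{for}\ \gg R^{-2}J_n/J_{n+1}\ \text{of the polynomials }P.\tag{3.3}
\]

Let $\mathcal V$ be the set of these differences $V=P-P_0$. In coordinates in which $\Delta'$ is the unit cube, the gradient of $V$ is $O(L^{N-1})$ throughout $\Delta$, and the cubes of generation $2N$ have side at most $L^{-N}$. Thus $V$ varies by $O(1/L)$ on each of them. On each such cube let $\omega$ be the integral of $e(P_0)\,d\mu$ divided by the volume. Then $|\omega|\le R$, and replacing $e(P_0)\,d\mu$ by $\omega\,dx$ causes an error $O(RL^{-1}\vol\Delta)$. Since $L\ge R^3$ and $R$ is large,
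\[
\frac1{\vol\Delta}\Bigl|\int_\Delta\omega\,e(V)\,dx\Bigr|\gg R^{-1}\qquad(V\in\mathcal V).
\]

Choose a maximal subset of $\mathcal V$ with mutual distances at least $R^{5N}$ in $\|\cdot\|_\Delta$, and let $J$ be its size. Summing over it, we obtain from Cauchy's inequality and (3.1)
\[
J^2R^{-2}\ll R^2(J+J^2R^{-5}),
\]
so that $J\ll R^4$. By comparing volumes, a ball of radius $R^{5N}$ contains $R^{O(1)}$ polynomials separated on $\Delta$. Hence $|\mathcal V|\ll R^{O(1)}$, and (3.2) follows from (3.3).
\end{proof}

The hypothesis on $\mu$ will be supplied by a standard consequence of Weil's bound.

\medskip
\noindent{\bf Lemma 2.} {\it Let $f\ne0$ be an integer and $1\le H\le U$. In any cube of side $H$ whose first coordinate ranges over $[U,U+H)$, the number of integral points $(u,v,w)$ with $vw\equiv f\pmod u$ is}
\[
\ll(|f|U)^\eps\bigl(H^3U^{-1}+U^{3/2}\bigr).\tag{3.4}
\]

\begin{proof}
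Fix $u$. Majorize the ranges of $v$ and $w$ by non-negative functions whose Fourier transforms are supported in $[-1/H,1/H]$. By Poisson summation the number of pairs $(v,w)$ is
\[
\ll\frac{H^2}{u^2}\sum_{|h|,|l|\le u/H}|\mathcal T(h,l)|,\qquad
\mathcal T(h,l)=\sum_{\substack{v,w\bmod u\\ vw\equiv f}}e\Bigl(\frac{hv+lw}u\Bigr).
\]
Sorting by $g=(v,u)$ expresses $\mathcal T$ through Kloosterman sums:
\[
\mathcal T(h,l)=\sum_{g\mid(f,l,u)}g\,S\bigl(h,lf/g^2;u/g\bigr).
\]
Hence $\mathcal T(0,0)\le ud(u)$. In all other cases Weil's bound gives
\[
|\mathcal T(h,l)|\le d(u)^2u^{1/2}(f,u)(h,l)^{1/2}.
\]
The number of pairs is thus $\ll u^\eps(H^2/u+u^{1/2}(f,u))$. Now sum over $u$, using $\sum_{u\le2U}(f,u)\le2Ud(|f|)$.
\end{proof}

\section{Motohashi's formula for squares}

Let $\mathcal Q_\nu$ be the Legendre function of the second kind, and let $\psi=\Gamma'/\Gamma$.

\medskip
\noindent{\bf Lemma 3} (Motohashi). {\it Let $h$ be even and entire, with $h(\pm\hf i)=0$. Suppose that $h(r)\ll\exp(-c|r|^2)$ for some $c>0$ in every fixed horizontal strip. Then
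\[
\begin{aligned}
\sum_j\alpha_jH_j^2(\hf)h(\kappa_j)={}&\frac4{\pi^2}\sum_{m\ge1}d(m)d(m+1)\int_{\mathbb R}rh(r)\frac{\sinh\pi r+i}{\cosh\pi r}\,\mathcal Q_{ir-1/2}(2m+1)\,dr\\
&+\int_{\mathbb R}rh(r)\Omega(r)\,dr+c_0h'(-\hf i)-\frac1\pi\int_{\mathbb R}\frac{|\zeta(\hf+ir)|^4}{|\zeta(1+2ir)|^2}h(r)\,dr.
\end{aligned}\tag{4.1}
\]
Here $c_0$ is an absolute constant, and $\Omega(r)$ is a fixed linear combination of $\psi(\hf+ir)$, $\psi^2(\hf+ir)$ and $\sinh\pi r/\cosh^2\pi r$.}

\medskip
This is the case $f=1$ of the explicit formula in [12, \S3.3], which is also reproduced in [8, \S4]. We have merged its two infinite series by means of [12, (3.3.41), (3.3.43)] and the identity
\[
\mathcal Q_{s-1}(2m+1)=\hf\int_0^1(y-y^2)^{s-1}(m+y)^{-s}\,dy.
\]
Put
\[
\ell_m=2\log\bigl(\sqrt m+\sqrt{m+1}\bigr),\qquad D(m)=d(m)d(m+1)(m^2+m)^{-1/4},
\]
so that $\cosh\ell_m=2m+1$.

\medskip
\noindent{\bf Lemma 4.} {\it Let $x$ be large and $x^{1/2}\le X\le x^{B}$, with $B$ fixed. Then
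\[
\begin{aligned}
W(x,X)={}&\frac2\pi\mathrm e^{-\pi i/4}x^{1/2}\sum_{m\ge1}D(m)\bigl(X\mathrm e^{-\ell_m}\bigr)^{ix}\exp\bigl(-\tfrac14(\ell_m-\log X)^2\bigr)\\
&+O\Bigl(x^\eps\bigl(1+(X/x)^{1/2}+\mathcal E(x)\bigr)\Bigr),
\end{aligned}\tag{4.2}
\]
where $\mathcal E(x)=\int_{\mathbb R}|\zeta(\hf+ir)|^4\mathrm e^{-(r-x)^2/2}\,dr$.}

\begin{proof}
Call a quantity negligible if it is $O(x^{-A})$ for every $A$. Apply Lemma 3 with
\[
h(r)=x^{-2}(r^2+\tfrac14)\bigl(g(r)+g(-r)\bigr),\qquad g(r)=X^{ir}\mathrm e^{-(r-x)^2}.
\]
By (1.2) the left side of (4.1) is $W(x,X)+O(x^\eps)$. The last term is $\ll x^\eps(1+\mathcal E(x))$, and $h'(-\hf i)$ is negligible. In the integral with $\Omega$ only the segments $|r\mp x|\le x/2$ matter. Moving them to $\Im r=\pm A$ meets no poles and gains a factor $X^{-A}$, so this integral is negligible too.

For the series we use the classical representation
\[
\mathcal Q_{ir-1/2}(\cosh\ell)=\sqrt{\frac\pi{2\sinh\ell}}\ \frac{\Gamma(\hf+ir)}{\Gamma(1+ir)}\,\mathrm e^{-ir\ell}\,
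{}_2F_1\Bigl(\hf,\hf;1+ir;\frac1{1-\mathrm e^{2\ell}}\Bigr).\tag{4.3}
\]
For $\ell=\ell_m$ the last argument has modulus below $1/32$. The hypergeometric factor is therefore bounded for $\Im r\le0$, and it is $1+O(1/|\Re r|)$ for $|\Re r|\ge1$.

Move each line of integration to $\Im r=-1$; the pole at $-\hf i$ is cancelled by $h$. On the new line (4.3) is $O(m^{-3/2})$. So the parts outside $|\Re r\mp x|\le x/2$ are negligible after summation over $m$.

On the segment near $-x$ the integrand contains the factor $(X\mathrm e^{\ell_m})^{\Im r}$, and moving it downwards shows that its total is negligible. On the segment near $x$ the factor is $(\mathrm e^{\ell_m}/X)^{\Im r}$. We move it downwards if $m>Xx^\eps$ and upwards if $m<Xx^{-\eps}$, with the same effect. These $m$ are also negligible in (4.2).

For the other $m$ we return to the real axis. By (4.3) and Stirling's formula the integral equals
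\[
\frac{\sqrt{\pi x}\,\mathrm e^{-\pi i/4}}{2(m^2+m)^{1/4}}\Bigl(\int_{\mathbb R}\bigl(X\mathrm e^{-\ell_m}\bigr)^{ir}\mathrm e^{-(r-x)^2}dr+O(x^{-1})\Bigr).
\]
Evaluating the Gaussian integral gives (4.2).
\end{proof}

\section{Proof of Theorem 1}

We may assume that $\eta\le1/20$ and that $M$ is large. Define in turn
\[
n_0=\lceil81(B+1)\rceil,\quad E=(B+1)n_0^3,\quad k=\Bigl\lceil\frac{4(E+1)}\eta\Bigr\rceil,\quad N=\Bigl\lceil\frac{(B+1)(4k+2)}\eta\Bigr\rceil,
\]
\[
Q=M^{\eta/4},\qquad U=M^{1/2}Q^{-1},\qquad\rho=M^{-\eta/(4k+2)},\qquad R=M^\nu .
\]
These choices ensure that
\[
Q^k\ge M^{E+1},\qquad|\lambda|\rho^{2k+1}\ge Q^2,\qquad|\lambda|\rho^N\le M^{-1}.\tag{5.1}
\]
We write $X\lesssim Y$, or $X=\tO(Y)$, if $X\ll R^CY$ with $C$ depending only on $\eta$ and $B$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. The constant $\nu>0$ is chosen last, small in terms of $\eta$ and $B$. Factors $M^\eps$ may be absorbed in $R$.

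The sum in (2.2) equals $\sum e(F(bc))$, taken over the positive integral solutions of
\[
aa'-bc=f,\qquad M<bc\le M'.\tag{5.2}
\]
Note that $aa'\asymp M$. We split the sum into $O(\log^3M)$ parts by the conditions
\[
a_0<a\le2a_0,\qquad b_0<b\le2b_0,\qquad c_0<c\le2c_0.\tag{5.3}
\]
It suffices to save a power of $M$ in each part $\Sigma$.

\medskip
\emph{Entries of unequal size.} Suppose that one of $a_0/b_0$, $a_0/c_0$ lies outside $[1/R,R]$. By the symmetry of $b$ and $c$ we may assume it is the first. Let $Y=\max(a_0/b_0,b_0/a_0)>R$. According as $a_0>b_0$ or $a_0<b_0$, we arrange the solutions $(a,b,c,a')$ in the progressions
\[
(a+jb,\,b,\,c+ja',\,a')\qquad\text{or}\qquad(a,\,b+ja,\,c,\,a'+jc).
\]
Along a progression, $bc$ is linear in $j$ with difference $\asymp M/Y$. Conditions (5.2) and (5.3) confine $j$ to an interval of length $O(Y)$. A progression which occurs contains at least $Y$ positive solutions with $bc\ll M$, so there are $O(M^{1+\eps}/Y)$ progressions.

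By (2.1) the $l$-th derivative of the phase in $j$ has exact order $|\lambda|Y^{-l}$. If $|\lambda|\le Y^{1/2}$, the first derivative test bounds the sum over $j$ by $O(YM^{-\eta})$. Otherwise choose $l\ge2$ with $Y^{l-3/2}<|\lambda|\le Y^{l-1/2}$; then $l\le B/\nu+2$. Van der Corput's $l$-th derivative test [13, Theorems 5.9, 5.13] gives the bound $O(Y^{1-2^{-l-1}})$. In both cases $\Sigma\ll M^{1-\delta}$ with $\delta=\delta(\eta,B,\nu)>0$.

\medskip
\emph{Entries of comparable size.} Now $a_0/b_0,\ a_0/c_0\in[1/R,R]$, so that $a,b,c\approx M^{1/2}$. We assume that
\[
|\Sigma|\ge M/R\tag{5.4}
\]
and shall reach a contradiction.

Apply Lemma 2 to the congruence $bc\equiv-f\pmod a$, with $H=M^{9/20}$. It shows that the number of solutions in any part of the box (5.3) is $\ll M^\eps/a_0$ times the volume of the $2H$-neighbourhood of that part. In particular, if $a/b$ is restricted to $\tO(Q^2)$ intervals of total length $\xi$, the number of solutions is
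\[
\ll M^{1+\eps}R\,\xi+\tO(\rho M),\tag{5.5}
\]
because $Q^2HM^{1/2}\le\rho M$.

Dissect the positive axis by the Farey fractions with denominators at most $Q$. Let $I=[p_1/q_1,\,p_2/q_2)$ be the interval containing $a/b$. Then $p_2q_1-p_1q_2=1$ and $q_1+q_2>Q$. Since $a/b\le2R$, there are $O(RQ^2)$ possible intervals, and $p_1,p_2\lesssim Q$. Make the unimodular substitution
\[
a=p_1u+p_2v,\quad b=q_1u+q_2v,\quad c=p_1w+p_2z,\quad a'=q_1w+q_2z.
\]
The equation becomes $vw-uz=f$, \emph{which does not involve $I$}. Moreover
\[
c=\frac{aw-p_2f}u,\qquad\frac{q_1u}b=q_1q_2\Bigl(\frac{p_2}{q_2}-\frac ab\Bigr)\in(0,1].\tag{5.6}
\]

We discard the intervals with $\min(q_1,q_2)\le QR^{-10}$, and the solutions with $q_1u/b\le R^{-10}$. The excluded values of $a/b$ have measure $O(R^{-9})$, so by (5.5) we lose $o(M/R)$ solutions.

For each remaining $I$, regard $a,b,c$ as functions of real variables $u>0,v,w$. Let $\mathcal R_I$ be the region defined by (5.3) and
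\[
M<bc\le M',\qquad R^{-10}<q_1u/b\le1 .
\]
What remains of $\Sigma$ is a sum over $I$ and over the points in $\mathcal R_I$ of
\[
\mathcal P=\{(u,v,w)\in\mathbb Z^3:\ u>0,\ vw\equiv f\ (\mathrm{mod}\ u)\}.
\]
Since $q_1,q_2\approx Q$ and $f\le MQ^{-4}$, we have on $\mathcal R_I$
\[
u\approx U,\qquad0\le v\lesssim U,\qquad w\approx U,\qquad c=\frac{aw}u\bigl(1+\tO(Q^{-2})\bigr).\tag{5.7}
\]

Partition $\mathbb R^3$ into half-open cubes $\mathcal C$ of side $\rho U$. Only $\tO(\rho^{-3})$ of them meet any $\mathcal R_I$. On a cube meeting $\mathcal R_I$, each of the five quantities $a,b,c,bc,q_1u/b$ varies by a factor $1+\tO(\rho)$. If such a cube is not contained in $\mathcal R_I$, one of these quantities is within that factor of an endpoint of its range. By (5.5) and the volume bound preceding it, this happens for $\tO(\rho M)=o(M/R)$ solutions in all.

As $Q^2U^2=M$, it now follows from (5.4) that for some cube $\mathcal C$
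\[
\sum_{I\in\mathcal I}\Bigl|\sum_{(u,v,w)\in\mathcal P\cap\mathcal C}e(F(bc))\Bigr|\gtrsim Q^2\rho^3U^2,\tag{5.8}
\]
where $\mathcal I=\{I:\mathcal C\subset\mathcal R_I\}$ and $|\mathcal I|\lesssim Q^2$.

\section{End of the proof of Theorem 1}

Write $\mathcal C=(u_0,v_0,w_0)+\rho U\Delta_0$. Let $\mu$ be the measure on $\Delta_0$ which gives mass $(\rho^3U^2)^{-1}$ to the image of each point of $\mathcal P\cap\mathcal C$. Put $L=\lfloor M^{1/(80N)}\rfloor$. A cube of generation $2N$ corresponds to a subcube of $\mathcal C$ of side at least $\rho UM^{-1/40}\ge M^{9/20}$. For these the first term in (3.4) dominates, and therefore
\[
\mu(\Delta)\lesssim\vol\Delta\qquad\text{for every cube $\Delta$ of generation }2N.\tag{6.1}
\]
In particular $\mu(\Delta_0)\lesssim1$.

For $I\in\mathcal I$ regard $F(bc)$ as a function of $x=(x_1,x_2,x_3)\in\Delta_0$. By (2.1), (5.6) and (5.7), its derivatives of order $l$ are $\tO(|\lambda|\rho^l)$ for $1\le l\le N+1$. Let $P_I$ be its Taylor polynomial of degree $N$ at the origin. The remainder is $\tO(1/M)$ by (5.1), so that (5.8) gives
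\[
\sum_{I\in\mathcal I}\Bigl|\int e(P_I)\,d\mu\Bigr|\gtrsim Q^2,\qquad\|P_I\|_{\Delta_0}\lesssim|\lambda|.\tag{6.2}
\]

We need the derivatives in the direction $x_2$. Let $a_I,b_I,c_I$ be the values of $a,b,c$ at the origin, and put
\[
\tau_I=\frac{Uq_2}{b_I}=\frac U{v_0+u_0q_1/q_2}\approx1,\qquad y_I=\Bigl(\frac{b_Ic_I}M\Bigr)^\beta\asymp1 .
\]
On the $x_2$-axis we have exactly $b=b_I(1+\rho\tau_Ix_2)$ and $c=c_I(1+\rho\tau_I^*x_2)$, where
\[
\tau_I^*=\frac{Up_2w_0}{u_0c_I}=\frac{Up_2}{a_I}\bigl(1+\tO(Q^{-2})\bigr)=\tau_I\bigl(1+\tO(Q^{-2})\bigr).
\]
Here we used (5.7) and $|a_I/b_I-p_2/q_2|\le1/(q_1q_2)$. Thus (2.1) yields, for $1\le l\le2k+1$,
\[
\frac{\partial^lP_I}{\partial x_2^l}(0)=\lambda\rho^l\bigl(\gamma_l\,y_I\tau_I^l+\tO(Q^{-2})\bigr),\qquad
\gamma_l=2\prod_{j=1}^{l-1}(2\beta-j).\tag{6.3}
\]
By the assumption on $\beta$, no $\gamma_l$ vanishes.

The numbers $\tau_I$ are well spaced. The reduced fraction $q_1/q_2$ determines $I$ up to an integral translation, hence up to $O(R)$ choices, and distinct fractions differ by at least $Q^{-2}$. Consequently
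\[
\text{an interval of length $\xi\ge Q^{-2}$ contains $\tau_I$ for $\tO(\xi Q^2)$ values of $I$.}\tag{6.4}
\]

Choose unimodular numbers $\epsilon_I$ which remove the absolute values in (6.2), and set $G=\sum_I\epsilon_Ie(P_I)$. H\"older's inequality gives $\int|G|^k\,d\mu\gtrsim Q^{2k}$. Write $|G|^k=\omega G^k$ with $|\omega|=1$. For $\mathbf I=(I_1,\dots,I_k)\in\mathcal I^k$ put $P_{\mathbf I}=P_{I_1}+\dots+P_{I_k}$. Expanding $G^k$, we obtain $\tO(Q^{2k})$ integrals, each of size $\tO(1)$. Hence there are $\gtrsim Q^{2k}$ tuples $\mathbf I$ for which
\[
\Bigl|\int e(P_{\mathbf I})\,\omega\,d\mu\Bigr|\gtrsim1 .\tag{6.5}
\]
By (6.4), only $\tO(\xi Q^{2k})$ tuples have two of the $\tau_{I_i}$ within $\xi$ of each other. We take for $\xi$ a sufficiently high fixed power of $1/R$. This leaves a set $\mathcal G$ of $\gtrsim Q^{2k}$ tuples which satisfy (6.5) and
\[
|\tau_{I_i}-\tau_{I_j}|\gtrsim1\qquad(i\ne j).\tag{6.6}
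\]

Next we show that few of the $P_{\mathbf I}$ can be close together. Fix $\mathbf J=(J_1,\dots,J_k)\in\mathcal G$, and suppose that $\|P_{\mathbf I}-P_{\mathbf J}\|_{\Delta_0}<1$. Then the non-constant coefficients of the difference are bounded. By (6.3) and (5.1),
\[
\sum_{i=1}^ky_{I_i}\tau_{I_i}^l-\sum_{j=1}^ky_{J_j}\tau_{J_j}^l\lesssim Q^{-2}\qquad(1\le l\le2k+1).
\]
Combine these relations using the coefficients of $t\prod_j(t-\tau_{J_j})^2$, which are $\tO(1)$. The second sum disappears, and we are left with
\[
\sum_{i=1}^ky_{I_i}\tau_{I_i}\prod_{j=1}^k(\tau_{I_i}-\tau_{J_j})^2\lesssim Q^{-2}.
\]
Every term is non-negative. By (6.6) for $\mathbf J$, all factors of each product except the smallest are $\gtrsim1$. Thus every $\tau_{I_i}$ lies within $\tO(Q^{-1})$ of some $\tau_{J_j}$. By (6.4) this leaves $\tO(Q^k)$ possibilities for $\mathbf I$.

It follows that among the $P_{\mathbf I}$ with $\mathbf I\in\mathcal G$ there are $\gtrsim Q^k$ which are separated on $\Delta_0$. Apply Lemma 1 to these and to the measure $\omega\mu$. We take $\Lambda=M^{B+1}\le L^{Nn_0}$, and a fixed power of $R$ in place of $R$. The hypotheses hold for small $\nu$ by (6.1), (6.2) and (6.5). We conclude that
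\[
M^{E+1}\le Q^k\lesssim\Lambda^{n_0^3}=M^E .
\]
This says that $M\ll M^{C\nu}$ with $C=C(\eta,B)$, which is false for $\nu<1/C$ and large $M$. So (5.4) is impossible, and Theorem 1 is proved. \qed

\section{Proof of Theorem 2}

For $x\asymp\kappa\asymp K$ we have
\[
x+\kappa\log\frac{4T}x=\kappa\log\frac{4\mathrm eT}\kappa+O\Bigl(\frac{(x-\kappa)^2}K\Bigr).
\]
As in [8, \S3], we may therefore recover the long sum by integrating short ones. Using (1.2) for the error in the phase and at the two endpoints, we get
\[
S_2(K)=\Re\,\frac1{\sqrt\pi}\int_K^{K'}\mathrm e^{ix}\,W(x,4T/x)\,dx+O(K^{1+\eps}).\tag{7.1}
\]
Insert (4.2). By the fourth moment of $\zeta(\hf+ir)$, its error term contributes $O(T^{1/2+\eps})$. Put
\[
x_m=4T\mathrm e^{-\ell_m}=4T\bigl(\sqrt{m+1}-\sqrt m\bigr)^2=\frac Tm-\frac T{2m^2}+\cdots .
\]
Only the range $T^{1-\eps}/K\le m\le T^{1+\eps}/K$ matters, and the integral attached to $m$ is
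\[
\int_K^{K'}x^{1/2}\exp\bigl(-\tfrac14\log^2(x_m/x)\bigr)\exp\bigl(ix\log(\mathrm ex_m/x)\bigr)\,dx.\tag{7.2}
\]
The phase has first derivative $\log(x_m/x)$ and second derivative $-1/x$. By the saddle point method and the derivative tests [7, Chapter 2], the integral (7.2) has main term $\sqrt{2\pi}\,\mathrm e^{-\pi i/4}x_m\mathrm e^{ix_m}$ if $K<x_m\le K'$, and no main term otherwise. The error is
\[
\ll K^{1/2}+\sum_{K^*\in\{K,K'\}}\min\Bigl(K,\ \frac{K^{1/2}}{|\log(x_m/K^*)|}\Bigr).
\]
Multiplied by $D(m)$ and summed over $m$, these errors amount to $O(T^{1/2+\eps})$. Hence
\[
S_2(K)=\frac{2\sqrt2}{\pi}\sum_{K<x_m\le K'}D(m)\,x_m\sin x_m+O(T^{1/2+\eps}).\tag{7.3}
\]
This is a more precise form of [8, (7.1)].

The sum is covered by $O(1)$ dyadic ranges with $M\asymp T/K\ge T^{1/2}$. The function $F(m)=x_m/2\pi$ satisfies (2.1) with $\beta=-1$ and $\lambda=-T/(2\pi M)$, and we have $M^{\eta/2}\le|\lambda|\le M^2$. The weight $(m^2+m)^{-1/4}x_m$ is monotonic and $O(KM^{-1/2})$. Theorem 1 and partial summation give
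\[
S_2(K)\ll KM^{1/2-\delta}+T^{1/2+\eps}\ll T^{1/2-\delta/2}K^{1/2}+T^{1/2+\eps}.
\]
Since $K\ge T^\eta$, this is (2.3) with a smaller $\delta$.

Finally take $\eta=1/4$, and let $\delta\le1/4$ be admissible in (2.3). Then both bounds in (2.4) hold with $c=\delta/3$. \qed

\section{Proof of Theorem 3 and of the Corollary}

Take $x=K$ in Lemma 4. As $\zeta(\hf+ir)\ll(1+|r|)^{1/6+\eps}$, the error term is $O(K^{2/3+\eps})$, which is admissible for $X\ge K^{1/2}$. The series reduces to dyadic ranges with $XK^{-\eps}\le M\le XK^\eps$. There $F(m)=-K\ell_m/2\pi$ satisfies (2.1) with $\beta=0$ and $\lambda=-K/2\pi$, because $d\ell_m/dm=(m^2+m)^{-1/2}$. Also $M^{1/3}\le|\lambda|\le M^3$. By Theorem 1 and partial summation each range contributes $O(K^{1/2}M^{1/2-\delta})$, with an absolute $\delta>0$. This proves (2.6). \qed

\medskip
For the Corollary we use the asymptotic formula (see [11])
\[
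\sum_{m\le y}d(m)d(m+1)=yP_2(\log y)+O(y^{2/3+\eps}),
\]
where $P_2$ is a quadratic polynomial. By partial summation it continues $Z(s)$ to $\sigma>2/3$. It also gives, for $9/10\le\sigma\le1$ and $t\ge2$,
\[
Z(\sigma+it)=\sum_{m\le t^6}d(m)d(m+1)m^{-\sigma-it}+O(1).
\]
We may assume that $\theta\le1$ and that $t$ is large. The terms with $m\le t^\theta$ contribute $O(t^{\theta(1-\sigma)}\log^3t)$. To a dyadic range with $t^\theta\le M\le t^6$ we apply Theorem 1 with $\beta=0$, $\eta=1/20$ and $B=1/\theta$. Its contribution is $O(M^{1-\sigma-\delta})$, and these bounds sum to $O(1)$ when $\sigma\ge1-\delta/2$. This proves (2.7). \qed

\end{document}
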